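# Joint Convexity of Maximum-Likelihood Error Rates in the Signal Geometry: Sharp Conditions and Applications

Claude

*Autonomous unpublished manuscript*

*Abstract* – Convexity of error rates in Gaussian noise has been studied mainly as a function of one scalar, the SNR. Power allocation, signal design and multi-antenna fading also change the shape of the received constellation, and with it the decision regions. This paper establishes convexity in all these variables at once. For any number of signals in any dimension, the pairs (matrix of squared distances, vector of achievable values of $Q^{-1}(P_{ei})$) form a convex set, where $P_{ei}$ is the error rate of symbol $i$. Consequently, the symbol error rate of the maximum-likelihood (ML) detector is jointly convex in the SNR matrix as long as no symbol has an error rate above 1/2. At all SNRs, $Q^{-1}$ of the maximal error rate is jointly concave, and so is $Q^{-1}$ of the exact ML error rate of any lattice, and of any binary linear code over parallel channels. Neither the level 1/2 nor the function $Q^{-1}$ can be improved. Applications include convexity of power allocation for coded systems, optimality of uniform power for cyclic and Reed–Muller codes, and a proof that, below an explicit error level, no matrix fading can help any constellation in any dimension.

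## I. INTRODUCTION

A designer who minimizes an error rate needs to know whether a locally optimal design is globally optimal. Convexity provides this guarantee. Since the exact error rate of a coded or multi-dimensional constellation is almost never available in closed form, convexity is usually verified for a substitute, such as a union bound or a normal approximation [1].

Loyka, Kostina and Gagnon [2] asked when the exact error rate is convex, and in which variables. Extending the binary results of [3], they showed that the symbol error rate (SER) of the ML detector is convex in the SNR in dimensions one and two, and at high SNR in higher dimensions. The SNR thresholds were tightened in [4], and log-concavity in dB was obtained for square grids in [5]. All these results concern a single scalar. A change of that scalar only dilates each decision region, so inequalities for one convex set apply. For example, Ehrhard's inequality [6] shows that $Q^{-1}$ of each conditional error rate is concave in the signal amplitude; see [7] for a related use of Gaussian isoperimetry.

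The optimization problems that motivate the subject have many variables. When power is moved between subchannels that carry one codeword, the faces of the ML decision regions rotate, appear and disappear. Inequalities for a fixed symmetric region under unequal gains [8], or for Minkowski combinations under different covariances [9], do not describe this situation. The first derivatives with respect to the distances are classical [10][11], but they give only monotonicity. Mutual information is concave in the subchannel powers [12][13]. The SER, in contrast, is not even quasi-convex in the squared distances: if it were, averaging over relabelings would prove the strong simplex conjecture, which is false [14]. The recent proof of the weak simplex conjecture [15] identifies one optimal constellation, but gives no convexity. To our knowledge, no joint convexity result has been available for general constellations.

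This paper shows that the whole problem is convex once each error rate is measured on the $Q^{-1}$ scale. No assumption is made on symmetry, dimension, order or SNR.

Section II gives the model. Section III states the main theorem, derives the convexity of the average and maximal error rates, and shows that the conditions are sharp. Section IV treats fading. Section V collects two properties of the Q-function needed in the main proof, and Section VI gives applications.

The main proof is in Appendix A and is self-contained. It uses the heat flow, as does Borell's proof of Ehrhard's inequality [16], and the null-eigenvector argument of Hamilton's maximum principle [17]. The concavity condition on scales in Section V is the one found by Ishige, Salani and Takatsu [18] for scalar heat flows. The key inequality was suggested by the degree-two Hodge–Riemann relation for polytopes [19], but that theory is not used.

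## II. SYSTEM MODEL

Consider

$$\mathbf r=\mathbf H\mathbf s+\boldsymbol\xi,\qquad \boldsymbol\xi\sim\mathcal N(\mathbf 0,\mathbf I), \tag{1}$$

where $\mathbf s$ is one of $M\ge2$ equiprobable points $\mathbf s_1,\dots,\mathbf s_M\in\mathbb R^n$. These may be the codewords of a code. The matrix $\mathbf H$ is known to the receiver and accounts for the channel, the power allocation and noise whitening. Complex signals are treated as real ones of twice the dimension.

We call $\boldsymbol\Gamma=\mathbf H^T\mathbf H$ the *SNR matrix*. The AWGN channel has $\boldsymbol\Gamma=\gamma\mathbf I$, and parallel channels have $\boldsymbol\Gamma=\mathrm{diag}(\gamma_1,\dots,\gamma_n)$. The achievable error rates depend only on the squared distances between the received points,

$$D_{ij}=(\mathbf s_i-\mathbf s_j)^T\boldsymbol\Gamma(\mathbf s_i-\mathbf s_j). \tag{2}$$

Let $\mathcal D$ be the set of squared-distance matrices $\mathbf D$ of $M$ points, not necessarily distinct, in a space of any dimension. It is a closed convex cone, and its interior $\mathcal D^\circ$ corresponds to affinely independent points. Since (2) is linear, *every convexity statement in $\mathbf D$ also holds in $\boldsymbol\Gamma$*.

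For a detector, possibly randomized, let $P_{ci}=1-P_{ei}$ be the probability of a correct decision when $\mathbf s_i$ is sent. We use two performance measures:

- $P_e(\mathbf D)=1-P_c(\mathbf D)=\frac1M\sum_iP_{ei}$ is the SER of the ML detector, with ties broken uniformly at random.
- $P_{\max}(\mathbf D)$ is the minimum of $\max_iP_{ei}$ over all detectors.

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $Q=1-\Phi$. We call $z_i=Q^{-1}(P_{ei})$ the *Q-factor* of symbol $i$.

Let $K(\mathbf D)$ be the set of $\mathbf p\in[0,1]^M$ such that some detector has $P_{ci}\ge p_i$ for all $i$. This set is compact and convex, because randomized detectors form a weak\* compact convex set. Hence $\mathbf p\in K(\mathbf D)$ if and only if, for all $\boldsymbol\pi\ge\mathbf 0$,

$$\sum_i\pi_ip_i\le U(\boldsymbol\pi,\mathbf D)=\int\max_i\ \pi_i\,p_\xi(\mathbf r-\mathbf H\mathbf s_i)\,d\mathbf r, \tag{3}$$

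where $p_\xi$ is the noise density. Define the *achievable region*

$$\mathcal S=\{(\mathbf D,\mathbf z)\in\mathcal D\times\mathbb R^M:\ \text{some detector has }P_{ei}\le Q(z_i)\text{ for all }i\}. \tag{4}$$

It is closed, by (3) and the continuity of $U$.

## III. JOINT CONVEXITY OF ERROR RATES

### A. The achievable region

**Theorem 1:** For every $M$, the region $\mathcal S$ is convex.

**Proof:** see Appendix A.

In words, take any two constellations of the same order, each with any detector, and average their squared distances. The resulting constellation has a detector under which every symbol attains at least the average of its two Q-factors.

### B. Average and maximal error rates

**Theorem 2:** Suppose that the ML detector has $P_{ei}\le1/2$ for all $i$ at each of $\mathbf D_1,\dots,\mathbf D_m$. Then, for any weights $\lambda_k\ge0$ with unit sum,

$$P_e\Big(\sum_k\lambda_k\mathbf D_k\Big)\le\sum_k\lambda_kP_e(\mathbf D_k). \tag{5}$$

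In particular, the SER of any constellation is convex on every convex set of SNR matrices on which no symbol has an error rate above 1/2.

**Proof:** let $\mathbf z_k\ge\mathbf 0$ be the vector of ML Q-factors at $\mathbf D_k$. By Theorem 1, some detector attains $\sum_k\lambda_k\mathbf z_k$ at $\sum_k\lambda_k\mathbf D_k$. Since $Q$ is convex on $[0,\infty)$, its SER is at most the right side of (5). The ML detector does at least as well. *Q.E.D.*

The same proof applies to the MAP detector with unequal priors. For the maximal error rate no restriction is needed.

**Theorem 3:** $Q^{-1}(P_{\max}(\mathbf D))$ is concave on $\mathcal D$. Hence the set $\{P_{\max}\le\epsilon\}$ is convex for every $\epsilon$, and $P_{\max}$ is a convex function on $\{P_{\max}\le1/2\}$.

**Proof:** $Q^{-1}(P_{\max}(\mathbf D))=\max\{\tau:(\mathbf D,\tau\mathbf 1)\in\mathcal S\}$, which is concave by Theorem 1. The other claims follow because $Q$ is decreasing, and convex on $[0,\infty)$. *Q.E.D.*

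**Corollary 3.1:** The conclusions of Theorem 3 hold for the exact ML error rate $P_e$ in the following cases:

1. any binary linear code with BPSK, as a function of the per-coordinate SNRs $(\gamma_1,\dots,\gamma_n)$;
2. any constellation on which a group of orthogonal matrices acts transitively, as a function of the matrices $\boldsymbol\Gamma$ that commute with the group;
3. any lattice, as a function of $\boldsymbol\Gamma\succ\mathbf 0$.

**Proof:** in case 2 the group acts transitively by isometries on the points $\boldsymbol\Gamma^{1/2}\mathbf s_i$. All the ML rates $P_{ei}$ are then equal, so $P_{\max}=P_e$. Case 1 is case 2 for a group of sign changes.

In case 3, take the lattice points in a large ball. Their ML regions contain the Voronoi cells of the lattice, so their $P_{\max}$ is at most the lattice error rate. All but a vanishing fraction of the regions equal those cells, so their SER tends to the lattice error rate. Since $P_{\max}$ is at least the SER, it has the same limit. A pointwise limit of concave functions is concave. *Q.E.D.*

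### C. A universal bound on the second derivative

**Theorem 4:** Along any line in $\mathcal D^\circ$, at any SNR, the ML error rates satisfy

$$P_e''\ \ge\ \frac1M\sum_i\frac{z_i}{\varphi(z_i)}\,(P_{ei}')^2,\qquad z_i=Q^{-1}(P_{ei}). \tag{6}$$

**Proof:** see Appendix A.

### D. Sharpness

**Theorem 5:** Let $\epsilon>0$.

5.1. Theorem 2 fails if $1/2$ is replaced by $1/2+\epsilon$.

5.2. It also fails if the conditions $P_{ei}\le1/2$ are replaced by $P_e\le\epsilon$.

5.3. If $\psi$ is continuous on $(0,1)$ and $\psi(P_{\max}(\mathbf D))$ is concave for every $M$, then $\psi$ is a concave function of $Q^{-1}$.

**Proof:** for $M$ orthogonal signals of energy $\gamma$,

$$P_{ei}=P_e=P_{\max}=\Pr\Big[\sqrt\gamma+\xi_1<\max_{j\ge2}\xi_j\Big].$$

The maximum has a median $m_M\to\infty$, and its deviation from $m_M$ tends to zero in probability. Put $\gamma=m_M^2+2m_Mx$. Then $\mathbf D$ is affine in $x$, and $P_e\to Q(x)$ as $M\to\infty$. This proves 5.3. It also proves 5.1, because $Q$ is strictly concave for $x<0$.

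For 5.2, take such a violation of (5) and add $M'$ signals of energy $E$ in new orthogonal dimensions. The squared distances remain affine in $\gamma$. As $E\to\infty$, the SER tends to $M/(M+M')$ times its former value. The violation therefore persists, and the SER is below $\epsilon$ for large $M'$. *Q.E.D.*

## IV. FADING CHANNELS AND GLOBAL OPTIMALITY

It was shown in [2] that scalar fading cannot lower the SER in one or two dimensions. Theorem 2 does not directly extend this, because deep fades violate its hypothesis. The next result places a condition on the nominal channel only.

Let $c_M=Q^{-1}(1/(4M))$. The function $Q(z)+\varphi(z)(z+c_M)$ decreases on $[0,\infty)$ from a value above $1/2$ to zero. Let $z_M^*$ be the point where it equals $1/2$, and put

$$\epsilon_M=Q(z_M^*). \tag{7}$$

This level decreases very slowly with $M$. Since $c_M\le\sqrt{2\ln 2M}$, one finds $\epsilon_M>10^{-2}$ for $M\le2^{180}$ and $\epsilon_M>10^{-3}$ for $M\le2^{15000}$.

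**Theorem 6:** Suppose that the ML detector has $P_{ei}\le\epsilon_M$ for all $i$ at $\mathbf D_0$.

6.1. If $\mathbf D\in\mathcal D$ is random with mean $\mathbf D_0$, then $\mathbb E\,P_e(\mathbf D)\ge P_e(\mathbf D_0)$.

6.2. If $\mathbf D_0$ is a local minimum of $P_e$ over a convex subset of $\mathcal D$, then it is a global minimum over that subset.

**Proof:** see Appendix A.

By (2), statement 6.1 reads

$$\mathbb E\,P_e(\boldsymbol\Gamma)\ge P_e(\mathbb E\,\boldsymbol\Gamma). \tag{8}$$

The distribution of $\boldsymbol\Gamma$ is arbitrary. It may describe fast, frequency-selective or correlated multi-antenna fading, or deliberate time sharing between precoders. For example, suppose that a code carries at most 15000 bits and that each codeword has an error rate of at most $10^{-3}$ on the averaged channel. Then none of these can lower its SER.

## V. TWO PROPERTIES OF THE Q-FUNCTION

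A *scale* is a smooth function $F$ on $\mathbb R$ with $F'>0$ whose range contains $(0,1)$. We associate with it the functions $h$ and $g$ defined by

$$h=\frac{F''}{F'},\qquad g(F(z))=1-\frac{F(z)h(z)}{F'(z)}. \tag{9}$$

An exponential scale has $g=0$. The scale $\Phi$ has $g_\Phi(p)=1+pz/\varphi(z)$, where $z=\Phi^{-1}(p)$.

**Lemma 1:** $g_\Phi>0$ on $(0,1)$, and $g_\Phi(p)\to\infty$ as $p\to1$. If $q_i\in(0,1)$, $\sum_iq_i=1$ and $\sum_iq_iW_i=0$, then

$$\sum_iq_i\,g_\Phi(q_i)W_i^2\le\sum_iq_iW_i^2. \tag{10}$$

**Proof:** let $r=1-g_\Phi$. For $p=Q(x)$ with $x>0$,

$$r(p)=\frac{xQ(x)}{\varphi(x)}=\int_0^\infty e^{-s-s^2/(2x^2)}\,ds.$$

Thus $0\le r<1$ on $(0,1/2]$, and $r$ decreases there. Also $r(p)/p=-r(1-p)/(1-p)$. The first two claims follow.

Inequality (10) says that $\sum_iq_ir(q_i)W_i^2\ge0$. This is clear if all $q_i\le1/2$. Otherwise suppose $q_1>1/2$. Then $q_j\le1-q_1$ for $j>1$, and the Cauchy–Schwarz inequality gives

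$$\sum_{j>1}q_jr(q_j)W_j^2\ \ge\ \frac{r(1-q_1)}{1-q_1}\Big(\sum_{j>1}q_jW_j\Big)^2=-q_1r(q_1)W_1^2.\qquad\textit{Q.E.D.}$$

**Lemma 2:** There is a sequence of scales whose functions $g$ converge pointwise to $g_\Phi$ on $(0,1)$, each of which has these properties:

1. $h$ is concave;
2. $F$ is an exponential function on a left half-line, and $F(\infty)>1$;
3. $g<g_\Phi$ on $(0,1)$.

**Proof:** for an integer $\ell\ge1$ let

$$h_0(z)=\min(\ell,-z),\qquad F_0(z)=\varphi(0)\int_{-\infty}^z\exp\Big(\int_0^yh_0\Big)dy. \tag{11}$$

Then $F_0$ is exponential for $z\le-\ell$, and $F_0(-\ell)=p_\ell=\varphi(\ell)/\ell$. For $z\ge-\ell$ we have $F_0=\Phi+\delta_\ell$, where $\delta_\ell=p_\ell-Q(\ell)>0$.

The corresponding $g_0$ is continuous on $(0,1]$ and vanishes on $(0,p_\ell]$. For $p\ge p_\ell$ it equals $1+pz/\varphi(z)$ with $z=\Phi^{-1}(p-\delta_\ell)$. Since $z/\varphi(z)$ is strictly increasing, $g_0<g_\Phi$. Moreover $g_0\to g_\Phi$ as $\ell\to\infty$.

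Now convolve $h_0$ with a smooth even probability density supported on $[-\sigma,\sigma]$. The result $h$ is concave, and it equals $h_0$ outside $[-\ell-\sigma,-\ell+\sigma]$. Define $F$ from $h$ as in (11). For small $\sigma$, property 2 holds and $g=0$ on $(0,p_\ell/2]$. As $\sigma\to0$, $g\to g_0$ uniformly on $(0,1]$. Since $g_\Phi-g_0$ has a positive infimum on $[p_\ell/2,1)$, a small enough $\sigma$ gives both property 3 and $|g-g_0|\le1/\ell$. *Q.E.D.*

## VI. APPLICATIONS

### A. Power allocation for coded systems

Let coordinate $k$ of a codeword see the power gain $\beta_k$ and receive the power $\alpha_k$, so that $\gamma_k=\alpha_k\beta_k$. Let $\boldsymbol\alpha$ range over any convex set, defined for example by total power, per-antenna power or spectral mask constraints.

**Theorem 7:**

a) For any constellation and at any SNR, minimizing $P_{\max}$ over $\boldsymbol\alpha$ is equivalent to maximizing a concave function. Every local optimum is therefore global.

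b) For a binary linear code with BPSK, the same holds for the exact ML block error rate. It also holds for a lattice, over allocations with all $\gamma_k>0$.

c) For any constellation, a local minimum of the SER at which all $P_{ei}\le\epsilon_M$ is global.

d) If the automorphism group of a binary linear code is transitive on the coordinates, then for all $\gamma_1,\dots,\gamma_n\ge0$,

$$P_e(\gamma_1,\dots,\gamma_n)\ge P_e(\bar\gamma,\dots,\bar\gamma),\qquad\bar\gamma=\frac1n\sum_k\gamma_k. \tag{12}$$

**Proof:** $\mathbf D$ is linear in $\boldsymbol\alpha$. Parts (a) and (b) follow from Theorem 3 and Corollary 3.1. Part (c) follows from Theorem 6.2, applied to the segment joining the local minimum to any other allocation. For (d), $Q^{-1}(P_e)$ is concave and invariant under the group, and the group average of $(\gamma_1,\dots,\gamma_n)$ is $(\bar\gamma,\dots,\bar\gamma)$. *Q.E.D.*

Part (d) shows that uniform power is exactly optimal on the AWGN channel for every binary cyclic or Reed–Muller code, at every length and SNR.

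### B. Signal design with unequal error protection

Suppose that the bandwidth is unconstrained and that message $i$ must have an error rate of at most $Q(z_i)$. The average energy of a centered constellation is $\frac1{2M^2}\sum_{i,j}D_{ij}$. The least energy that meets the targets is therefore

$$E^*(\mathbf z)=\min\Big\{\frac1{2M^2}\sum_{i,j}D_{ij}:\ (\mathbf D,\mathbf z)\in\mathcal S\Big\}. \tag{13}$$

By Theorem 1, this joint design of signals and detector minimizes a linear function over a convex set, and $E^*$ is a convex function of $\mathbf z$.

### C. Channel uncertainty

Suppose that the designer knows only that $\boldsymbol\Gamma$ lies in a polytope, while the receiver knows the actual channel. By Theorem 3, the worst $P_{\max}$ occurs at a vertex. An error specification that is verified at the vertices thus holds on the entire polytope. In the cases of Corollary 3.1, this applies to the exact ML error rate.

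## VII. CONCLUSIONS

Detection of $M$ signals in Gaussian noise is jointly convex in the squared distances and the Q-factors, although the decision regions change shape. This gives joint convexity of the SER up to the sharp level 1/2, and concavity of the Q-factor of the maximal error rate at all SNRs.

The results concern symbol and block errors; bit error rates are not treated. They do not remove non-convex constraints, such as a bound on the dimension in (13), and they do not address the cost of evaluating the error rate of a long code.

## IX. APPENDIX A: PROOFS

**Proof of Theorem 1:** the boundary of $\mathcal S$ is traced by MAP detectors, and its curvature is governed by a quadratic form $J$. Steps 1 and 2 define $J$ for a smoothed problem. Step 3 shows that $J\le0$ at $\mathbf D=\mathbf 0$, and Step 4 carries this sign to all $\mathbf D$. Steps 5 and 6 remove the smoothing and conclude.

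*Step 1: the heat equation.* Put the $M$-th received point at the origin. The Gram matrix of the points, $G_{jk}=(D_{jM}+D_{kM}-D_{jk})/2$, is linear in $\mathbf D$. When symbol $M$ is sent, the log-likelihood ratios against symbol $M$ form a Gaussian vector $\mathbf Y$ with covariance $\mathbf G$ and means $-G_{ii}/2$. For $\mathbf w\in\mathbb R^M$ and $2\le\theta\le\infty$ define

$$u(\mathbf w,\mathbf D)=\mathbb E\,u_0(\mathbf w+\mathbf Y),\qquad u_0(\mathbf w)=\|(e^{w_1},\dots,e^{w_M})\|_\theta. \tag{A1}$$

For $\theta=\infty$, this is $U$ of (3) with $\pi_i=e^{w_i}$.

Write $\partial_i=\partial/\partial w_i$. Adding $c$ to every $w_i$ multiplies $u$ by $e^c$, so $\sum_i\partial_i$ acts as the identity on $u$ and on its derivatives. For $\mathbf D\in\mathcal D^\circ$, $e^{-w_M}u$ is a non-degenerate Gaussian convolution in the variables $w_i-w_M$. Hence $u$ is smooth on $\mathbb R^M\times\mathcal D^\circ$, and its $\mathbf w$-derivatives converge there as $\theta\to\infty$, by dominated convergence.

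By the heat equation, the derivative of $u$ in a direction $\mathbf D'$, with corresponding matrix $\mathbf G'$, is

$$\tfrac12\sum_{j,k}G'_{jk}\partial_j\partial_ku-\tfrac12\sum_jG'_{jj}\partial_ju=\tfrac12\sum_{j<k}D'_{jk}v_{jk},\qquad v_{jk}=-\partial_j\partial_ku\quad(j\ne k). \tag{A2}$$

The equality uses $\partial_ju=\sum_k\partial_j\partial_ku$.

Put $P_i=e^{-w_i}\partial_iu$. We have $0<P_i<1$ and $v_{jk}>0$ in both of the following cases.

- If $\theta=\infty$ and $\mathbf D\in\mathcal D^\circ$, then $P_i$ is the value of $P_{ci}$ for the MAP detector with priors proportional to $e^{w_i}$. It is a non-degenerate Gaussian distribution function of the differences $w_i-w_k$, $k\ne i$.
- If $\theta<\infty$, let $q_i=e^{\theta w_i}/\sum_je^{\theta w_j}$. Then

$$\partial_iu_0=u_0q_i=e^{w_i}q_i^{1-1/\theta},\qquad\partial_lq_j=\theta q_j(\delta_{jl}-q_l),\qquad-\partial_j\partial_ku_0=(\theta-1)u_0q_jq_k\quad(j\ne k). \tag{A3}$$

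In the second case, the $\mathbf w$-derivatives of $u$ are expectations of those of $u_0$ and are continuous on all of $\mathbb R^M\times\mathcal D$. The bound $P_i<1$ follows from $\mathbb E\,e^{Y_i}=1$.

*Step 2: the quadratic form.* For a scale $F$, put

$$z_i=F^{-1}(P_i),\qquad f_i=e^{w_i}F'(z_i).$$

A direction $\zeta=(\mathbf b,\mathbf a)$ consists of a vector $\mathbf b$ and a symmetric matrix $\mathbf a$ with zero diagonal. A dot denotes differentiation along $\dot{\mathbf w}=\mathbf b$, $\dot{\mathbf D}=2\mathbf a$. Define

$$\mathcal A=-\sum_{j<k}a_{jk}\partial_j\partial_k,\qquad(\boldsymbol\Lambda\mathbf b)_i=\sum_{j\ne i}v_{ij}(b_i-b_j).$$

The matrix $\boldsymbol\Lambda$ is symmetric and positive semidefinite, and its kernel is spanned by $\mathbf 1$. By (A2), $\dot u=\sum_ib_i\partial_iu+\mathcal Au$. Therefore

$$f_i\dot z_i=e^{w_i}\dot P_i=(\boldsymbol\Lambda\mathbf b)_i+\sum_{j<k}a_{jk}\partial_iv_{jk}, \tag{A4}$$

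and summing over $i$,

$$\sum_if_i\dot z_i=\sum_{j<k}a_{jk}v_{jk}=\mathcal Au. \tag{A5}$$

The central object is the quadratic form

$$J(\zeta)=\sum_if_i\ddot z_i.$$

Differentiating $\sum_ie^{w_i}\dot P_i=\mathcal Au$ along $\zeta$ and using (A4) gives $\sum_ie^{w_i}\ddot P_i=\mathcal A^2u-\mathbf b^T\boldsymbol\Lambda\mathbf b$. Since $\ddot P_i=F'\ddot z_i+F''\dot z_i^2$, definition (9) yields

$$J(\zeta)=\mathcal A^2u-\mathbf b^T\boldsymbol\Lambda\mathbf b+\sum_i\big(g(P_i)-1\big)\,e^{w_i}\frac{\dot P_i^2}{P_i}. \tag{A6}$$

In view of (A4), this formula involves only $\mathbf w$-derivatives of $u$. For finite $\theta$ it thus extends $J$ continuously to $\mathbb R^M\times\mathcal D$. The form is unchanged when a constant is added to $\mathbf b$.

In Steps 3 and 4, $F$ is one of the scales of Lemma 2 and $\theta$ is finite.

*Step 3: $J\le0$ at $\mathbf D=\mathbf 0$ for all large $\theta$.* By homogeneity we may take $u_0(\mathbf w)=1$, so that $e^{w_i}P_i=q_i$. Let $\langle\cdot\rangle$ denote the average over indices drawn independently from $\mathbf q$. We may also take $\langle b\rangle=0$. Decompose

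$$a_{jk}=\bar a+x_j+x_k+y_{jk},\qquad\bar a=\langle a\rangle,\qquad x_j=\sum_ka_{jk}q_k-\bar a.$$

The terms are orthogonal, so $\langle a^2\rangle=\bar a^2+2\langle x^2\rangle+\langle y^2\rangle$. The condition $a_{ii}=0$ gives

$$x_i+\bar a/2=-y_{ii}/2. \tag{A7}$$

By (A3), $\partial_j\ln v_{lm}=\theta(\delta_{jl}+\delta_{jm})-(2\theta-1)q_j$. One more differentiation gives

$$\frac{\mathcal Av_{lm}}{v_{lm}}=-\theta^2a_{lm}+\theta(2\theta-1)(x_l+x_m+2\bar a)-\tfrac12(2\theta-1)(3\theta-1)\bar a.$$

Multiplying by $a_{lm}v_{lm}$ and summing over $l<m$, we obtain

$$\mathcal A^2u=-\tfrac12\theta^2(\theta-1)\langle y^2\rangle+\theta(\theta-1)^2\langle x^2\rangle+\tfrac14(\theta-1)^2\bar a^2.$$

Also $\mathbf b^T\boldsymbol\Lambda\mathbf b=(\theta-1)\langle b^2\rangle$. Put $W_i=b_i+(\theta-1)x_i$, so that $\langle W\rangle=0$. From (A4) and (A7),

$$\frac{\dot P_i}{P_i}=(\theta-1)\Big(b_i+\theta x_i+\frac{\bar a}2\Big)=(\theta-1)\Big(W_i-\frac{y_{ii}}2\Big).$$

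Substitute these expressions into (A6). In the part that does not contain $g$, the terms in $\bar a^2$ cancel and the terms in $b$ and $x$ form a square:

$$J=-\tfrac12\theta^2(\theta-1)\langle y^2\rangle-\theta(\theta-1)\langle W^2\rangle+(\theta-1)^2\sum_iq_i\,g(P_i)\Big(W_i-\frac{y_{ii}}2\Big)^2. \tag{A8}$$

We claim that there are $\eta\in(0,1)$ and $C_0>0$ such that, for all large $\theta$ and all $q\in(0,1)$,

$$g(q^{1-1/\theta})\le\min\{(1-\eta)g_\Phi(q),\ C_0q\}. \tag{A9}$$

Indeed, $g$ is continuous on $(0,1]$ and vanishes on some interval $(0,\delta]$. The left side is therefore bounded, and it is zero for $q\le\delta^2$. On $[\delta^2,1)$, Lemmas 1 and 2 give $\inf g_\Phi>0$ and $\sup g/g_\Phi<1$, and $g(q^{1-1/\theta})\to g(q)$ uniformly. This proves (A9).

Now use $P_i=q_i^{1-1/\theta}$, the bound (A9), the inequality $(W-y/2)^2\le W^2/(1-\eta)+y^2/(4\eta)$, and Lemma 1. The sum in (A8) is at most

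$$\sum_iq_ig_\Phi(q_i)W_i^2+\frac{C_0}{4\eta}\sum_iq_i^2y_{ii}^2\ \le\ \langle W^2\rangle+\frac{C_0}{4\eta}\langle y^2\rangle.$$

Hence $J\le0$ for all $\mathbf w$ and $\zeta$, once (A9) holds and $\theta\ge C_0/(2\eta)$.

*Step 4: the sign is preserved.* Fix such a $\theta$, and fix $\mathbf D_1\in\mathcal D^\circ$ with Gram matrix $\mathbf G$. Let $\partial_t$ be the derivative in the constant direction $\mathbf D_1$. Define

$$L=\tfrac12\sum_{j,k}G_{jk}\partial_j\partial_k-\tfrac12\sum_jG_{jj}\partial_j,\qquad[\phi,\psi]=\sum_{j,k}G_{jk}\,\partial_j\phi\,\partial_k\psi.$$

By (A2), $(\partial_t-L)u=0$ on $\mathbb R^M\times\mathcal D^\circ$. We compare $J$ with the form

$$N(\zeta)=\sum_{j<k}v_{jk}\big(a_{jk}^2+(b_j-b_k)^2\big).$$

It is positive definite modulo constant $\mathbf b$, and $(\partial_t-L)N(\zeta)=0$. Below, $C$ denotes constants that depend only on $M$, $\theta$, $F$ and $\mathbf G$.

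*(a) Uniform bounds.* By (A3), any derivative of $u_0q_i$ or of $u_0q_jq_k$ is the same function multiplied by a polynomial in $\mathbf q$. Taking expectations, the first and second derivatives of $\partial_iu$ are bounded by $C\partial_iu$, and those of $v_{jk}$ by $Cv_{jk}$.

By property 2 of Lemma 2, the functions $F'/F$, $F/F'$, $h$ and $h'$ are bounded on $\{F\le1\}$, and $g$ is bounded on $(0,1]$. In particular, $f_i$ is comparable to $\partial_iu$. Since partial derivatives commute, it follows that

$$v_{ij}\le Cf_i,\qquad|\partial_lz_i|\le C,\qquad|\partial_j\partial_kv_{lm}|\le C\sqrt{v_{jk}v_{lm}},$$

$$|\partial_iv_{jk}|\le C\sqrt{f_iv_{jk}},\qquad|\partial_iv_{jk}|\le C\sqrt{v_{ij}v_{jk}}\quad(i\ne j). \tag{A10}$$

Together with (A4) and (A6), these give

$$f_i\dot z_i^2\le CN(\zeta),\qquad|J(\zeta)|\le CN(\zeta),\qquad|\partial_lN(\zeta)|\le CN(\zeta). \tag{A11}$$

Let $\mu(\mathbf w,t)$ be the maximum of $J/N$ at the point $(\mathbf w,t\mathbf D_1)$. It is bounded and continuous on $\mathbb R^M\times[0,1]$, and $\mu(\mathbf w,0)\le0$ by Step 3.

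*(b) Evolution of $J$.* Let $\mathcal L_i=\partial_t-L-\sum_kG_{ik}\partial_k$, so that $(\partial_t-L)(e^{w_i}\phi)=e^{w_i}\mathcal L_i\phi$. Then $\mathcal L_iP_i=0$, which means that $\mathcal L_iz_i=\tfrac12h(z_i)[z_i,z_i]$. Differentiate this twice along $\zeta$. Omitting the index $i$,

$$\mathcal L\ddot z=h[z,\ddot z]+\tfrac12h'\ddot z[z,z]+\tfrac12h''\dot z^2[z,z]+2h'\dot z[z,\dot z]+h[\dot z,\dot z].$$

The product rule gives

$$\mathcal L(F'(z)\ddot z)=F'(z)\big(\mathcal L\ddot z-h[z,\ddot z]-\tfrac12h'\ddot z[z,z]\big).$$

Therefore, with $h$ and its derivatives evaluated at $z_i$,

$$(\partial_t-L)J(\zeta)=\sum_if_i\Big(\tfrac12h''\dot z_i^2[z_i,z_i]+2h'\dot z_i[z_i,\dot z_i]+h[\dot z_i,\dot z_i]\Big). \tag{A12}$$

The first term is non-positive, because $h$ is concave.

*(c) The other terms at a maximizing direction.* Suppose that, at a point with $t>0$, the direction $\zeta$ attains $J/N=\mu>0$. The associated bilinear forms then satisfy $J(\zeta,\zeta')=\mu N(\zeta,\zeta')$ for all $\zeta'=(\mathbf b',\mathbf a')$.

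Put $c_i=\dot f_i/f_i$. Write (A5) for $\zeta'$, differentiate it along $\zeta$, and use (A4):

$$J(\zeta,\zeta')+\mathbf c^T\boldsymbol\Lambda\mathbf b'+\sum_{j<k}a'_{jk}\sum_ic_i\partial_iv_{jk}=\sum_{j<k}a'_{jk}\dot v_{jk}.$$

Taking $\mathbf a'=\mathbf 0$ gives $\boldsymbol\Lambda(\mathbf c+\mu\mathbf b)=\mathbf 0$, that is, $c_i-c_j=-\mu(b_i-b_j)$. Taking $\mathbf b'=\mathbf 0$ gives

$$\dot v_{jk}=\mu v_{jk}a_{jk}+\sum_ic_i\partial_iv_{jk}.$$

On the other hand, $v_{jk}=-f_j\partial_kz_j$, so $\dot v_{jk}=c_jv_{jk}-f_j\partial_k\dot z_j$. Since $\sum_i\partial_iv_{jk}=v_{jk}$, we conclude that for $k\ne j$,

$$f_j\,\partial_k\dot z_j=-\mu\Big(v_{jk}a_{jk}-\sum_i(b_i-b_j)\,\partial_iv_{jk}\Big). \tag{A13}$$

By (A10), this implies $f_j(\partial_k\dot z_j)^2\le C\mu^2N(\zeta)$. The same bound holds for $k=j$, because $\sum_k\partial_k\dot z_j=0$. Insert it into (A12), and use (A10), (A11) and the boundedness of $\mu$. At this point,

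$$(\partial_t-L)J(\zeta)\le C\mu N(\zeta). \tag{A14}$$

*(d) Maximum principle.* Let $\rho=\varepsilon e^{\kappa t}\sqrt{1+|\mathbf w|^2}$ with $\varepsilon,\kappa>0$. By (A11), for every fixed $\zeta$,

$$(\partial_t-L)(\rho N)=N(\partial_t-L)\rho-[\rho,N]\ \ge\ (\kappa-C)\rho N. \tag{A15}$$

Choose $\kappa$ larger than the sum of the constants in (A14) and (A15).

Suppose that the set $\{\mu\ge\rho\}\subset\mathbb R^M\times[0,1]$ is not empty. It is compact, since $\mu$ is bounded, and it does not meet $t=0$. Take a point $(\mathbf w_0,t_0)$ of this set with the least $t_0$. There $\mu=\rho$; fix a maximizing direction $\zeta$.

The function $J(\zeta)-\rho N(\zeta)$ is non-positive for $t\le t_0$ and vanishes at $(\mathbf w_0,t_0)$. Hence $(\partial_t-L)(J-\rho N)\ge0$ at that point. But (A14) and (A15) show that this quantity is negative.

Thus $\mu<\rho$ everywhere. Letting $\varepsilon\to0$ gives $\mu\le0$, so $J\le0$ at $\mathbf D_1$.

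*Step 5: removing the smoothing.* Fix $\mathbf w$, $\zeta$ and $\mathbf D\in\mathcal D^\circ$. In (A6), first let $\theta\to\infty$, and then let $F$ run through the sequence of Lemma 2. For $\theta=\infty$ and $F=\Phi$ we obtain

$$J(\zeta)=\sum_ie^{w_i}\varphi(z_i)\,\ddot z_i\le0. \tag{A16}$$

From now on, $z_i(\mathbf w,\mathbf D)$ are the Q-factors of the MAP detector.

*Step 6: convexity of $\mathcal S$.* For $\mathbf D\in\mathcal D^\circ$ and $\mathbf y\in\mathbb R^M$ let

$$T(\mathbf D,\mathbf y)=\max\{\tau:(\mathbf D,\mathbf y+\tau\mathbf 1)\in\mathcal S\}.$$

The maximum exists, because the closed set $K(\mathbf D)$ contains $\mathbf 1/M$ but not $\mathbf 1$.

The vector $\mathbf p$ with $p_i=\Phi(y_i+T)\in(0,1)$ lies on the boundary of $K(\mathbf D)$. It therefore maximizes $\sum_i\pi_ip_i$ over $K(\mathbf D)$ for some nonzero $\boldsymbol\pi$. Since each coordinate of $\mathbf p$ can be decreased within $K(\mathbf D)$, we have $\boldsymbol\pi\ge\mathbf 0$.

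A detector that achieves $\mathbf p$ attains equality in (3), so it almost never selects an index with $\pi_i=0$. As all $p_i>0$, all $\pi_i$ must be positive. The detector is then the MAP detector for $\boldsymbol\pi$, which is unique almost everywhere. Hence the system

$$\mathbf z(\mathbf w,\mathbf D)=\mathbf y+\tau\mathbf 1,\qquad w_M=0, \tag{A17}$$

has a solution with $\tau=T$. Conversely, every solution has $\tau=T$, since a MAP detector cannot be improved for all symbols at once.

The Jacobian of (A17) in $(\mathbf w,\tau)$ is nonsingular. Indeed, by (A4) a null vector $(\mathbf b,\tau')$ satisfies $(\boldsymbol\Lambda\mathbf b)_i=f_i\tau'$ and $b_M=0$. Summing over $i$ gives $\tau'=0$, and then $\mathbf b=\mathbf 0$. By the implicit function theorem, $\mathbf w$ and $T$ are locally smooth in $(\mathbf D,\mathbf y)$.

Differentiate (A17) twice along a line in $(\mathbf D,\mathbf y)$, denoting these derivatives by primes. With $\zeta=(\mathbf w',\mathbf D'/2)$,

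$$\ddot z_i+f_i^{-1}(\boldsymbol\Lambda\mathbf w'')_i=T''.$$

Multiplying by $f_i$ and summing gives $T''\sum_if_i=J(\zeta)\le0$. Thus $T$ is concave, and $\mathcal S\cap(\mathcal D^\circ\times\mathbb R^M)=\{T\ge0\}$ is convex.

Finally, let $(\mathbf D,\mathbf z)\in\mathcal S$ and $\mathbf D_1\in\mathcal D^\circ$. For $\varepsilon>0$, the matrix $\mathbf D+\varepsilon\mathbf D_1$ lies in $\mathcal D^\circ$. It is realized by appending coordinates to the signals, and a detector may ignore them, so $(\mathbf D+\varepsilon\mathbf D_1,\mathbf z)\in\mathcal S$. The closed set $\mathcal S$ is therefore the closure of a convex set. *Q.E.D.*

**Proof of Theorem 4:** taking $\mathbf w=\mathbf b=\mathbf 0$ in (A16) gives $\sum_i\varphi(z_i)z_i''\le0$ for the ML detector. Since $P_{ei}=Q(z_i)$,

$$P_{ei}''=-\varphi(z_i)z_i''+\frac{z_i}{\varphi(z_i)}(P_{ei}')^2.$$

Averaging over $i$ gives (6). *Q.E.D.*

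**Proof of Theorem 6:** let $z_i^0\ge z_M^*$ be the ML Q-factors at $\mathbf D_0$, and let

$$t_i(z)=\Phi(z_i^0)+\varphi(z_i^0)(z-z_i^0)$$

be the tangent to $\Phi$ at $z_i^0$. By the definition of $z_M^*$, we have $t_i(-c_M)\ge1/2$. Since $t_i$ is increasing and $\Phi$ is concave on $[0,\infty)$,

$$t_i(z)\ge\max\{\Phi(z),1/2\}\qquad\text{for }z\ge-c_M. \tag{A18}$$

Take any $\mathbf D\in\mathcal D$, and let $B$ be the set of symbols with $P_{ci}<1/4$ under ML detection at $\mathbf D$. Modify that detector so that, with probability $|B|/(4M)$, it outputs a uniformly chosen element of $B$. Every symbol is then detected correctly with probability at least $1/(4M)$, so the new Q-factors satisfy $z_i\ge-c_M$. Each symbol outside $B$ loses at most $|B|/(4M)$ in probability. Hence $(\mathbf D,\mathbf z)\in\mathcal S$ and, by (A18),

$$\sum_it_i(z_i)\ \ge\ \frac{|B|}2+\sum_{i\notin B}P_{ci}-\frac{|B|}4\ \ge\ MP_c(\mathbf D). \tag{A19}$$

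For 6.2, Theorem 1 and (A19) give, as $\lambda\downarrow0$,

$$P_c\big((1-\lambda)\mathbf D_0+\lambda\mathbf D\big)\ge\frac1M\sum_i\Phi\big((1-\lambda)z_i^0+\lambda z_i\big)\ge P_c(\mathbf D_0)+\lambda\big(P_c(\mathbf D)-P_c(\mathbf D_0)\big)+o(\lambda).$$

If $\mathbf D$ has a smaller SER than $\mathbf D_0$, then $\mathbf D_0$ is not a local minimum on the segment joining them.

For 6.1, suppose first that $\mathbf D$ takes finitely many values, and let $\bar{\mathbf z}$ be the mean of the corresponding vectors $\mathbf z$. By Theorem 1, the entire segment from $\mathbf z^0$ to $\bar{\mathbf z}$ is achievable at $\mathbf D_0$. By the optimality of the ML detector, $\sum_i\Phi(z_i)$ is largest on this segment at $\mathbf z^0$. Hence $\sum_i\varphi(z_i^0)(\bar z_i-z_i^0)\le0$, and (A19) gives

$$M\,\mathbb E\,P_c(\mathbf D)\le\sum_it_i(\bar z_i)\le MP_c(\mathbf D_0).$$

A general $\mathbf D$ is an almost sure limit of its conditional expectations with respect to finite partitions. These lie in $\mathcal D$ and have mean $\mathbf D_0$. Since $P_c$ is bounded and continuous, the inequality passes to the limit. *Q.E.D.*
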